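# Countably compact regular spaces are maximally resolvable, and crowded pseudocompact spaces are resolvable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two theorems in ZFC. Every regular countably compact space is maximally resolvable. Every pseudocompact Tychonoff space without isolated points has $\omega_1$ pairwise disjoint dense subsets. In both theorems $\pi$-regularity suffices, with feeble compactness in place of pseudocompactness.

## 1. Introduction

A space is *$\mu$-resolvable* if it has $\mu$ pairwise disjoint dense subsets, and *resolvable* if it is $2$-resolvable. A space $X$ is *maximally resolvable* if it is $\Delta(X)$-resolvable, where $\Delta(X)$ is the least size of a nonempty open set. A space is *crowded* if it has no isolated points. It is *$\pi$-regular* if it is Hausdorff and every nonempty open set contains the closure of a nonempty open set. It is *feebly compact* if every locally finite family of open sets is finite. Pseudocompact spaces, which we always assume to be Tychonoff, are exactly the feebly compact Tychonoff spaces. We write $c(X)$ for the cellularity of $X$.

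Compact Hausdorff spaces are maximally resolvable [1]. Two long-standing problems ask how much of this survives under weaker forms of compactness; see [2, 5, 12].

1. Is every regular countably compact space maximally resolvable?
2. Is every crowded pseudocompact space resolvable?

**Previous results on Problem 1.** Comfort and García-Ferreira [2] proved that crowded regular countably compact spaces are $\omega$-resolvable. Pytkeev [13] improved this to $\omega_1$. Juhász, Soukup and Szentmiklóssy [4] extended his theorem to $\pi$-regular spaces and asked whether $\omega_1$ can be replaced by $\mathfrak c$. Lipin [7] proved maximal resolvability when $|X|=\Delta(X)$ has countable cofinality.

**Previous results on Problem 2.** Van Mill [10] proved $\mathfrak c$-resolvability when $c(X)=\omega$. Ortiz-Castillo and Tomita [11] proved resolvability when $c(X)\le\mathfrak c$. Juhász, Soukup and Szentmiklóssy [5] proved that crowded feebly compact $\pi$-regular spaces are $\mathfrak c$-resolvable under a hypothesis on colorings of Cantor sets. That hypothesis holds when $c(X)<\mathfrak c^{+\omega}$, and consistently it always holds. In ZFC even $2$-resolvability remained open [8]. Juhász, van Mill, Soukup and Szentmiklóssy [6] recently conjectured that all crowded pseudocompact spaces are $\omega$-resolvable.

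We solve both problems in ZFC.

**Theorem A.** *Every crowded feebly compact $\pi$-regular space is $\omega_1$-resolvable.*

**Theorem B.** *Every countably compact $\pi$-regular space is maximally resolvable.*

Theorem A proves the conjecture of [6] and answers Pavlov's question [12] about regular feebly compact spaces. A crowded space as in Theorem B satisfies $\Delta(X)\ge\mathfrak c$, by the usual Cantor scheme, so Theorem B also answers the question from [4].

Theorem B fails for Hausdorff spaces [9]. It also cannot be extended to pseudocompact spaces: if $2^{\mathfrak c}=2^{\mathfrak c^+}$, there is a pseudocompact space with $\Delta(X)=\mathfrak c^+$ that is not $\mathfrak c^+$-resolvable [8]. We do not decide whether $\omega_1$ can be replaced by $\mathfrak c$ in Theorem A.

Both proofs start by removing dense sets belonging to a suitable ideal for as long as possible. If this stops too early, we obtain increasing chains of nowhere dense sets. We then color a point according to the stage at which it enters a chain, using disjoint stationary sets. The use of strongly decreasing sequences of open sets follows [5]. Lemma 4.1 is a form of the open-game argument familiar from the combinatorics of Namba trees; compare [14].

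## 2. Preliminaries

Let $\tau^+$ be the family of nonempty open subsets of $X$. A *cellular family* is a pairwise disjoint subfamily of $\tau^+$. A set $A$ is *dense in* the open set $U$ if $U\subseteq\overline A$. A set $Z\subseteq X$ *$\mu$-resolves* $U$ if $Z$ has $\mu$ pairwise disjoint subsets, each dense in $U$. A finite or infinite sequence $(U_n)$ in $\tau^+$ is *strongly decreasing* if $\overline{U_{n+1}}\subseteq U_n$ for all relevant $n$.

We use the following standard facts.

**(F1)** If every member of $\tau^+$ contains a member of $\tau^+$ that $Z$ $\mu$-resolves, then $Z$ $\mu$-resolves $X$. To see this, take a maximal cellular family of such sets and combine the resolutions inside its members.

**(F2)** If $X$ is $\pi$-regular, $U\in\tau^+$ and $N$ is nowhere dense, then some $V\in\tau^+$ satisfies $\overline V\subseteq U\setminus N$. Dense subspaces and closures of open sets inherit $\pi$-regularity.

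**(F3)** In a feebly compact space, every strongly decreasing sequence has nonempty intersection. Hence, by (F2), feebly compact $\pi$-regular spaces are Baire. Countably compact spaces are feebly compact.

**(F4)** Let $\theta$ be an uncountable regular cardinal. The set
$$E_\theta=\{\delta<\theta:\operatorname{cf}\delta=\omega\}$$
splits into $\theta$ stationary sets (Solovay; see [3, Chapter 8]). For every $h:\theta^{<\omega}\to\theta$, every stationary subset of $\theta$ contains an ordinal $\delta$ that is *closed under $h$*, meaning $h[\delta^{<\omega}]\subseteq\delta$.

For each ordinal $\delta$ of cofinality $\omega$ under consideration, fix an increasing cofinal sequence $(\delta_n)_{n<\omega}$ in $\delta$. Write $\delta|n=(\delta_0,\dots,\delta_{n-1})$.

An *ideal* is a nonempty family of sets closed under subsets and finite unions. An ideal $\mathcal J$ of subsets of $X$ is *closed under mixing* if
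$$\bigcup_{V\in\mathcal V}(V\cap B_V)\in\mathcal J$$
whenever $\mathcal V$ is cellular and each $B_V$ belongs to $\mathcal J$. The ideal of nowhere dense sets is closed under mixing, and hence so is the ideal of meager sets.

**Lemma 2.1.** *Let $\mu$ be an infinite cardinal, and suppose $Z\subseteq X$ $\mu$-resolves no member of $\tau^+$. Let $\mathcal J$ be an ideal of subsets of $Z$, closed under mixing and under unions of fewer than $\mu$ members.*

*(a) For every $W\in\tau^+$ there are $A\in\mathcal J$ and a nonempty open $O\subseteq W$ such that every member of $\mathcal J$ contained in $O\setminus A$ is nowhere dense.*

*(b) If $\mathcal J$ is also closed under unions of $\mu$ members, there is $A\in\mathcal J$ such that every member of $\mathcal J$ disjoint from $A$ is nowhere dense.*

*Proof.* We choose pairwise disjoint sets $A_\xi\in\mathcal J$ for $\xi<\mu$. At stage $\xi$, put $A_{<\xi}=\bigcup_{\eta<\xi}A_\eta$. Take a maximal cellular family $\mathcal V$ of sets $V$ for which some $B_V\in\mathcal J$ is dense in $V$ and disjoint from $A_{<\xi}$. Let $A_\xi=\bigcup_{V\in\mathcal V}(V\cap B_V)$. By maximality,
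$$\operatorname{int}\overline B\subseteq\overline{A_\xi}\quad\text{whenever }B\in\mathcal J\text{ and }B\cap A_{<\xi}=\emptyset.\tag{1}$$

(a) Some $A_\xi$ is not dense in $W$. Take $A=A_{<\xi}$ and $O=W\setminus\overline{A_\xi}$. If $B\in\mathcal J$ were a somewhere dense subset of $O\setminus A$, then $\operatorname{int}\overline B$ would meet $O$, contrary to (1).

(b) Take $A=\bigcup_{\xi<\mu}A_\xi$. If $B\in\mathcal J$ misses $A$, then by (1) every $A_\xi$ is dense in $\operatorname{int}\overline B$. This open set must therefore be empty. ∎

## 3. Proof of Theorem A

In this section $X$ is crowded, feebly compact and $\pi$-regular.

All terms of a strongly decreasing sequence may meet a closed nowhere dense set although their intersection misses it. The next lemma repairs this by enlarging the set, independently of the sequence.

**Lemma 3.1.** *Every nowhere dense set $A$ is contained in a nowhere dense set $A^+$ with the following property. If $(U_n)_{n<\omega}$ is strongly decreasing and every $U_n$ meets $A$, then $A^+\cap\bigcap_nU_n\ne\emptyset$.*

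*Proof.* Let $\mathcal V$ be a maximal cellular family of sets whose closures miss $A$. Its union is dense by (F2). So $A^+=X\setminus\bigcup\mathcal V$ is nowhere dense, and it contains $A$.

An open set that meets only finitely many members of $\mathcal V$ lies in the union of their closures, and therefore misses $A$. Thus, given $(U_n)$ as in the statement, we can choose distinct $V_n\in\mathcal V$ with $U_n\cap V_n\neq\emptyset$.

By feeble compactness there is a point $x$ each of whose neighborhoods meets infinitely many of the sets $U_n\cap V_n$. Then $x\in\bigcap_n\overline{U_n}=\bigcap_nU_n$. Each member of $\mathcal V$ meets at most one of the sets $U_n\cap V_n$, so $x\in A^+$. ∎

*Proof of Theorem A.* Suppose $X$ is not $\omega_1$-resolvable. By (F1), some $W\in\tau^+$ has no nonempty open $\omega_1$-resolvable subset. Apply Lemma 2.1(a) with $Z=W$, $\mu=\omega_1$ and the ideal of meager subsets of $W$. We obtain a nonempty open $O\subseteq W$ and nowhere dense sets $N_n$ such that every meager subset of
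$$Y=O\setminus\bigcup_{n<\omega}N_n$$
is nowhere dense. Since $X$ is Baire, $Y$ is dense in $O$.

Define a strictly increasing sequence of subsets of $Y$. Put $A_0=\emptyset$, and take unions at limit stages. If $A_\alpha$ is nowhere dense, pick $y_\alpha\in Y\setminus A_\alpha$ and put
$$A_{\alpha+1}=(A_\alpha^+\cap Y)\cup\{y_\alpha\}.$$
This set is again nowhere dense, because $X$ is crowded. The construction must stop, so it reaches a first ordinal $\gamma$ for which $A_\gamma$ is somewhere dense. This $\gamma$ is a limit ordinal. Its cofinality $\theta$ is uncountable, because meager subsets of $Y$ are nowhere dense.

Let $(\gamma(\xi))_{\xi<\theta}$ be strictly increasing, continuous and cofinal in $\gamma$. The sets
$$R_\delta=A_{\gamma(\delta)+1}\setminus A_{\gamma(\delta)}\qquad(\delta\in E_\theta)$$
are pairwise disjoint, and the open set $O'=O\cap\operatorname{int}\overline{A_\gamma}$ is nonempty. We claim that $\bigcup_{\delta\in S}R_\delta$ is dense in $O'$ for every stationary $S\subseteq E_\theta$. By (F4), this makes $O'$ $\theta$-resolvable, contradicting the choice of $W$.

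Let $U\subseteq O'$ be nonempty and open. By (F2), choose $U_u\in\tau^+$ for $u\in\theta^{<\omega}$ so that $U_\emptyset=U$ and
$$\overline{U_{u^\frown\xi}}\subseteq U_u\setminus\bigl(A_{\gamma(\xi)}\cup N_{|u|}\bigr).$$
Each $U_u$ meets $A_\gamma$, so it meets $A_{\gamma(h(u))}$ for some $h(u)<\theta$. Take $\delta\in S$ closed under $h$. Then every $U_{\delta|n}$ meets $A_{\gamma(\delta)}$, and Lemma 3.1 gives a point
$$x\in A_{\gamma(\delta)}^+\cap\bigcap_nU_{\delta|n}.$$
This point lies in $U$ and avoids every $N_n$. Hence $x\in Y$, and so $x\in A_{\gamma(\delta)+1}$. It also avoids $\bigcup_nA_{\gamma(\delta_n)}=A_{\gamma(\delta)}$. Therefore $x\in U\cap R_\delta$, which proves the claim. ∎

## 4. Trees of open sets

*From now on, $X$ is countably compact and $\pi$-regular.*

A set $H\subseteq X$ is *$\omega$-closed* if it contains the closure of each of its countable subsets. Suppose every term of a strongly decreasing sequence $(U_n)_{n<\omega}$ meets such a set $H$. Then $H\cap\bigcap_nU_n\neq\emptyset$, since this set contains any cluster point of a sequence of points $x_n\in H\cap U_n$.

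A *node of height $n$* is a strongly decreasing sequence $p=(U_0,\dots,U_n)$. We write $\operatorname{ht}p=n$ and $U_p=U_n$. A *successor* of $p$ is a node extending $p$ by one term.

A *system* is a sequence $\mathcal I=(\mathcal I_n)_{n<\omega}$ of ideals consisting of nowhere dense sets. It is *$\nu$-additive* if every $\mathcal I_n$ is closed under unions of at most $\nu$ members.

An *$\mathcal I$-tree with root $U$* is a nonempty set $T$ of nodes with first term $U$, closed under nonempty initial segments, such that:

> for every $p\in T$ and every $A\in\mathcal I_{\operatorname{ht}p}$, some successor $q\in T$ of $p$ satisfies $U_q\cap A=\emptyset$.

A *branch* of $T$ is a sequence $b=(U_n)_{n<\omega}$ whose nonempty finite initial segments all lie in $T$. We put $K_b=\bigcap_nU_n$. Every $\mathcal I$-tree has a branch. The *full tree* with root $U$ consists of all nodes with first term $U$. By (F2), it is an $\mathcal I$-tree for every system $\mathcal I$.

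**Lemma 4.1 (pruning).** *Let $\mathcal I$ be a $\nu$-additive system and $T$ an $\mathcal I$-tree. Let $G_t\subseteq T$ for $t\in Q$, where $|Q|\le\nu$. Then there are sets $A_p\in\mathcal I_{\operatorname{ht}p}$, for $p\in T$, such that*
$$T^*=\{(U_0,\dots,U_n)\in T:\ U_{m+1}\cap A_{(U_0,\dots,U_m)}=\emptyset\text{ for all }m<n\}$$
*is an $\mathcal I$-tree with the following property. For each $t\in Q$, if some branch of $T^*$ has all its nodes in $G_t$, then $T^*\cap G_t$ contains an $\mathcal I$-tree.*

*Proof.* Fix $t\in Q$ and put $R_0=T\setminus G_t$. For an ordinal $\alpha>0$, let $R_\alpha$ consist of those $p\in T$ for which there is $A\in\mathcal I_{\operatorname{ht}p}$ such that every successor $q\in T$ of $p$ with $U_q\cap A=\emptyset$ lies in $\bigcup_{\beta<\alpha}R_\beta$. The *$t$-rank* of $p$ is the least $\alpha$ with $p\in R_\alpha$, if there is one. If $p$ has positive $t$-rank $\alpha$, let $A_{p,t}$ witness $p\in R_\alpha$. Otherwise let $A_{p,t}=\emptyset$.

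Put $A_p=\bigcup_{t\in Q}A_{p,t}$. Then $A_p\in\mathcal I_{\operatorname{ht}p}$, and hence $T^*$ is an $\mathcal I$-tree.

If the node of height $0$ has a $t$-rank, then along any branch of $T^*$ the $t$-ranks strictly decrease until they reach $0$. In that case every branch of $T^*$ has a node outside $G_t$.

Suppose instead that the node of height $0$ has no $t$-rank. Let $p\in T^*$ have no $t$-rank, and let $A\in\mathcal I_{\operatorname{ht}p}$. Some successor $q\in T$ of $p$ with $U_q\cap(A\cup A_p)=\emptyset$ has no $t$-rank, since otherwise $p$ would have one. This $q$ lies in $T^*$. So the nodes of $T^*$ none of whose initial segments has a $t$-rank form an $\mathcal I$-tree, and this tree is contained in $G_t$. ∎

**Lemma 4.2.** *Let $\theta$ be an uncountable regular cardinal, and let $(F_\alpha)_{\alpha<\theta}$ be an increasing sequence of closed sets with union $Y$. For $x\in Y$, put $r(x)=\min\{\alpha:x\in F_\alpha\}$. Let $H$ be $\omega$-closed and let $T$ be an $\mathcal I$-tree. Suppose that:*

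- *$U_p\cap H\cap Y\ne\emptyset$ for all $p\in T$;*
- *for some $m$, we have $F_\alpha\in\mathcal I_n$ for all $\alpha<\theta$ and all $n\ge m$.*

*Then for every stationary $S\subseteq E_\theta$ there are a branch $b$ of $T$ and a point $x\in K_b\cap H\cap Y$ with $r(x)\in S$.*

*Proof.* Choose nodes $p(u)\in T$ for $u\in\theta^{<\omega}$ as follows. Let $p(\emptyset)$ have height $m$, and let $p(u^\frown\alpha)$ be a successor of $p(u)$ whose last term misses $F_\alpha$. Pick $x_u\in U_{p(u)}\cap H\cap Y$, and take $\delta\in S$ closed under $u\mapsto r(x_u)$.

The nodes $p(\delta|n)$ determine a branch $b$. All the points $x_{\delta|n}$ lie in $H\cap F_\delta$, so a cluster point $x$ of this sequence lies in $K_b\cap H\cap F_\delta$. Since $K_b$ misses every $F_{\delta_n}$, we have $r(x)=\delta$. ∎

## 5. A criterion for resolvability

Let $\nu$ be an infinite cardinal. A *$\nu$-layering* of $Z\subseteq X$ is a family $(L_s,\nu_s)_{s\in\Sigma}$ such that:

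- the sets $L_s$ are pairwise disjoint and have union $Z$;
- each $\nu_s$ is a cardinal with $\nu_s\ge\nu$;
- in every cellular family of $X$, at most $\nu_s$ members meet $L_s$.

The next lemma turns a failure of resolvability into a covering of each layer by a small set and a small number of long chains.

**Lemma 5.1.** *Let $(L_s,\nu_s)_{s\in\Sigma}$ be a $\nu$-layering of a set $Z$ that $\nu$-resolves no member of $\tau^+$. Then there are sets $C_s\subseteq L_s$ and pairwise disjoint index sets $Q_s$, with $|C_s|,|Q_s|\le\nu_s$, and for each $t\in Q_s$ there are a number $n_t<\omega$, a regular cardinal $\theta_t>\nu_s$ and an increasing sequence $(F_{t,\alpha})_{\alpha<\theta_t}$ of closed subsets of $X$, such that the following hold.*

**(D1)** *$L_s\setminus C_s\subseteq\bigcup_{t\in Q_s}Y_t$, where $Y_t=\bigcup_{\alpha<\theta_t}F_{t,\alpha}$.*

**(D2)** *Put $Q=\bigcup_sQ_s$. For every $n<\omega$ and every $f\in\prod_{t\in Q}\theta_t$, the set*
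$$\bigcup\{F_{t,f(t)}:t\in Q,\ n_t\le n\}$$
*is nowhere dense.*

*Proof.* By recursion on $n$, simultaneously for all $s$, we define a family $\mathcal P_{n,s}$ of at most $\nu_s$ pairwise disjoint subsets of $L_s$. Start with $\mathcal P_{0,s}=\{L_s\}$. Call a piece $P\in\mathcal P_{n,s}$

- *final* if $|P|\le\nu_s$;
- *short* if $\operatorname{cf}|P|\le\nu_s<|P|$;
- *long* if $\operatorname{cf}|P|>\nu_s$.

Write each long piece as an increasing union
$$P=\bigcup_{\alpha<\operatorname{cf}|P|}P_\alpha,\qquad |P_\alpha|<|P|.$$
Let $\mathcal J_n$ consist of the subsets $B$ of the union of all long pieces of stage $n$ such that, for each of these pieces $P$, the set $B\cap P$ lies in some $P_\alpha$.

The ideal $\mathcal J_n$ is closed under unions of $\nu$ members. It is also closed under mixing, because a long piece $P\subseteq L_s$ meets at most $\nu_s<\operatorname{cf}|P|$ members of any cellular family. By Lemma 2.1(b), choose $A_n\in\mathcal J_n$ such that all members of $\mathcal J_n$ disjoint from $A_n$ are nowhere dense.

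To form $\mathcal P_{n+1,s}$ from $\mathcal P_{n,s}$, discard the final pieces, partition each short piece into at most $\nu_s$ sets of strictly smaller cardinality, and replace each long piece $P$ by $P\cap A_n$. Every new piece has strictly smaller cardinality than the piece it came from.

Let $C_s$ be the union of all final pieces in $\bigcup_n\mathcal P_{n,s}$. Let $Q_s$ be the set of pairs $t=(n,P)$ with $P$ a long member of $\mathcal P_{n,s}$. For such $t$, put
$$n_t=n,\qquad\theta_t=\operatorname{cf}|P|,\qquad F_{t,\alpha}=\overline{P_\alpha\setminus A_n}.$$
Clearly $|C_s|,|Q_s|\le\nu_s$.

There is no infinite decreasing sequence of cardinals. So for each $x\in L_s$ there is a last stage $n$ at which $x$ belongs to a piece $P$. Either $P$ is final, or $P$ is long and $x\in P\setminus A_n$. This proves (D1).

For fixed $n$ and $f$, the union of the sets $P_{f(n,P)}\setminus A_n$, over all long pieces $P$ of stage $n$, belongs to $\mathcal J_n$ and misses $A_n$. Its closure is therefore nowhere dense, and it contains every $F_{t,f(t)}$ with $n_t=n$. Taking finite unions gives (D2). ∎

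**Lemma 5.2.** *Let $(L_s,\nu_s)_{s\in\Sigma}$ be a $\nu$-layering of $Z$, and let $W\in\tau^+$. Assume the following.*

$(*)$ *For every nonempty open $U\subseteq W$, every $\nu$-additive system $\mathcal I$, and every choice of sets $C_s\subseteq L_s$ with $|C_s|\le\nu_s$, there are $s\in\Sigma$, an $\omega$-closed set $H$ and an $\mathcal I$-tree $T$ with root $U$ such that*
$$\emptyset\ne K_b\cap H\subseteq L_s\setminus C_s\quad\text{for every branch }b\text{ of }T.$$

*Then $Z$ $\nu$-resolves some nonempty open subset of $W$.*

*Proof.* Suppose not. Replace each $L_s$ by $L_s\cap W$. This preserves the hypotheses, since $K_b\subseteq U\subseteq W$ in $(*)$. Now $Z$ $\nu$-resolves no member of $\tau^+$, so Lemma 5.1 applies. We use its notation.

For $t\in Q$ and $x\in Y_t$, let $r_t(x)=\min\{\alpha:x\in F_{t,\alpha}\}$. For each $t$, choose pairwise disjoint stationary sets $S_{t,\xi}\subseteq E_{\theta_t}$, $\xi<\nu$. Well-order each $Q_s$. For $x\in L_s\setminus C_s$, let $t(x)$ be the least $t\in Q_s$ with $x\in Y_t$; it exists by (D1). The sets
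$$D_\xi=\Bigl\{x\in\bigcup_s(L_s\setminus C_s):\ r_{t(x)}(x)\in S_{t(x),\xi}\Bigr\}\qquad(\xi<\nu)$$
are pairwise disjoint subsets of $Z$. We reach a contradiction by showing that each is dense in $W$.

Fix $\xi<\nu$ and a nonempty open $U\subseteq W$. Let $\mathcal I_n$ consist of all subsets of the sets displayed in (D2), as $f$ varies. Each $\theta_t$ is regular and greater than $\nu$, so $\mathcal I=(\mathcal I_n)$ is a $\nu$-additive system. Apply $(*)$ to get $s$, $H$ and $T$.

Define $\mathcal I'_n\subseteq\mathcal I_n$ in the same way, using only the indices $t\in Q_s$. The system $\mathcal I'$ is $\nu_s$-additive, and $T$ is an $\mathcal I'$-tree. Since $|Q_s|\le\nu_s$, we may apply Lemma 4.1 to $\mathcal I'$, $T$ and the sets
$$G_t=\{p\in T:U_p\cap H\cap Y_t\neq\emptyset\}\qquad(t\in Q_s).$$
Let $T^*$ be the resulting tree. By $(*)$ and (D1), there is $t\in Q_s$ such that
$$K_b\cap H\cap Y_t\neq\emptyset\quad\text{for some branch }b\text{ of }T^*.\tag{2}$$
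Take the least such $t$. The branch in (2) has all its nodes in $G_t$, so $T^*\cap G_t$ contains an $\mathcal I'$-tree. Moreover, $F_{t,\alpha}\in\mathcal I'_n$ for all $\alpha<\theta_t$ and $n\ge n_t$.

Lemma 4.2, applied to this last tree, gives a branch $b'$ of $T^*$ and a point $x\in K_{b'}\cap H\cap Y_t$ with $r_t(x)\in S_{t,\xi}$. By $(*)$, we have $x\in L_s\setminus C_s$. By the minimality of $t$ in (2), we have $t(x)=t$. Hence $x\in U\cap D_\xi$. ∎

## 6. Two applications of the criterion

**Proposition 6.1.** *If $\nu$ is infinite and $c(X)\le\nu<\Delta(X)$, then $X$ is $\nu$-resolvable.*

*Proof.* Otherwise, by (F1), some $W\in\tau^+$ has no nonempty open $\nu$-resolvable subset. The ideal $[W]^{\le\nu}$ is closed under mixing, since $c(X)\le\nu$. By Lemma 2.1(b), there is $A\in[W]^{\le\nu}$ such that all subsets of $W\setminus A$ of size at most $\nu$ are nowhere dense.

Let $H$ be the union of the closures of the countable subsets of $W\setminus A$. Then $H$ is $\omega$-closed, and it is dense in $W$ because $|A|<\Delta(X)$. Every subset of $H$ of size at most $\nu$ lies in the closure of a subset of $W\setminus A$ of size at most $\nu$, and so is nowhere dense.

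Consider the $\nu$-layering of $W$ with the single layer $(W,\nu)$. We verify $(*)$. Given $U$, $\mathcal I$ and $C\in[W]^{\le\nu}$, let $T$ consist of the nodes with first term $U$ whose later terms miss the nowhere dense set $C\cap H$. By (F2), this is an $\mathcal I$-tree. Every term of a branch $b$ meets $H$, so $\emptyset\ne K_b\cap H\subseteq W\setminus C$.

Lemma 5.2 now contradicts the choice of $W$. ∎

**Proposition 6.2.** *Suppose $|X|=\lambda$ is infinite and every subset of $X$ of size less than $\lambda$ is nowhere dense. Then $X$ is $\lambda$-resolvable.*

*Proof.* Enumerate $X=\{x_\alpha:\alpha<\lambda\}$. Since $X$ is Baire, $\kappa=\operatorname{cf}\lambda$ is uncountable.

Suppose first that $\lambda$ is regular. Put $F_\alpha=\overline{\{x_\beta:\beta<\alpha\}}$, and let each $\mathcal I_n$ be the ideal of nowhere dense sets. Apply Lemma 4.2, with $H=X$, to the full tree with an arbitrary root. It shows that $r^{-1}(S)$ is dense for every stationary $S\subseteq E_\lambda$. By (F4), $X$ is $\lambda$-resolvable.

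Now let $\lambda$ be singular. Choose a strictly increasing continuous sequence of cardinals $(\lambda_i)_{i<\kappa}$, cofinal in $\lambda$, with $\lambda_0\ge\kappa$. Put
$$F_i=\overline{\{x_\beta:\beta<\lambda_i\}}\quad(i<\kappa),\qquad L_\delta=F_\delta\setminus\bigcup_{i<\delta}F_i\quad(\delta\in E_\kappa).$$
Choose pairwise disjoint stationary sets $S_j\subseteq E_\kappa$, for $j<\kappa$, with $\min S_j\ge j$. The sets $Z_j=\bigcup_{\delta\in S_j}L_\delta$ are pairwise disjoint. So it suffices to show that $Z_j$ $\lambda_j$-resolves $X$ for each $j$.

Fix $j$. The set $F_\delta$ has a dense subset of size $\lambda_\delta$, so $(L_\delta,\lambda_\delta)_{\delta\in S_j}$ is a $\lambda_j$-layering of $Z_j$. By Lemma 5.2 and (F1), it suffices to verify $(*)$ for every $U\in\tau^+$.

Let $U\in\tau^+$, let $\mathcal I$ be a $\lambda_j$-additive system, and let $C_\delta\subseteq L_\delta$ satisfy $|C_\delta|\le\lambda_\delta$ for $\delta\in S_j$. By continuity of $(\lambda_i)$, we can write each $C_\delta$ as an increasing union $\bigcup_{i<\delta}C_{\delta,i}$ with $|C_{\delta,i}|\le\lambda_i$. For $i<\kappa$, put
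$$N_i=F_i\cup\bigcup\{C_{\delta,i}:\delta\in S_j,\ \delta>i\}.$$
The second part has size at most $\kappa\cdot\lambda_i<\lambda$, so $N_i$ is nowhere dense.

Let $T$ be the full tree with root $U$. For $\delta\in S_j$, let $G_\delta$ consist of the nodes $(U_0,\dots,U_n)\in T$ such that
$$U_n\cap F_\delta\ne\emptyset\qquad\text{and}\qquad U_{m+1}\cap N_{\delta_m}=\emptyset\ \text{ for all }m<n.$$
Since $|S_j|=\kappa\le\lambda_j$, Lemma 4.1 applies. It gives nowhere dense sets $A_p$ and a tree $T^*$.

By (F2), we can choose nodes $p(u)\in T^*$ for $u\in\kappa^{<\omega}$ so that $p(\emptyset)=(U)$ and $p(u^\frown i)$ is a successor of $p(u)$ whose last term misses $A_{p(u)}\cup N_i$. Choose $h(u)<\kappa$ such that $U_{p(u)}$ meets $F_{h(u)}$, and take $\delta\in S_j$ closed under $h$. The nodes $p(\delta|n)$ form a branch of $T^*$, and they all lie in $G_\delta$. Hence $G_\delta$ contains an $\mathcal I$-tree $T'$ with root $U$.

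For every branch $b$ of $T'$, the set $K_b$ meets the closed set $F_\delta$ and misses every $N_{\delta_m}$. The sets $N_{\delta_m}$ together cover $C_\delta\cup\bigcup_{i<\delta}F_i$. Therefore
$$\emptyset\ne K_b\cap F_\delta\subseteq L_\delta\setminus C_\delta .$$
This is $(*)$, with $s=\delta$, $H=F_\delta$ and the tree $T'$. ∎

## 7. Proof of Theorem B

If $X$ has an isolated point, then $\Delta(X)=1$ and there is nothing to prove. So assume $X$ is crowded.

Given a nonempty open set, choose a nonempty open subset $U$ of it of least possible size $\lambda$. Then choose $V\in\tau^+$ with $\overline V\subseteq U$. The space $\overline V$ is countably compact and $\pi$-regular, and
$$|\overline V|=\Delta(\overline V)=\lambda\ge\Delta(X).$$
By (F1), it therefore suffices to prove the following:

> If $X$ is crowded and $|X|=\Delta(X)=\lambda$, then some nonempty open subset of $X$ is $\lambda$-resolvable.

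Here $\lambda>\omega$, because $X$ is Baire. Call a set *small* if its size is less than $\lambda$.

### Case 1: some somewhere dense set has only nowhere dense small subsets

Intersecting this set with a suitable $V\in\tau^+$, we get a set $D\subseteq V$ that is dense in $V$ and whose small subsets are all nowhere dense. Let $H$ be the union of the closures of the countable subsets of $D$. Then $H$ is $\omega$-closed, hence countably compact. It is a dense subspace of $\overline V$, hence $\pi$-regular.

Every small subset of $H$ lies in the closure of a small subset of $D$. It is thus nowhere dense in $\overline V$, and so also in $H$. In particular, $|H|=\lambda$. By Proposition 6.2, $H$ is $\lambda$-resolvable, and therefore so is $V$.

### Case 2: every somewhere dense set has a small somewhere dense subset

In particular, some $V\in\tau^+$ has a small dense subset. Replace $X$ by $\overline V$. This preserves all our assumptions, and now $c(X)<\lambda$. We show that $X$ is $\lambda$-resolvable.

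Suppose first that $\lambda$ is regular. Given a dense set $D$, take a maximal cellular family of sets in each of which some small subset of $D$ is dense. By the case hypothesis, the union of this family is dense. Since $c(X)<\lambda$, it follows that $D$ has a small dense subset. The complement of a small set is dense, so we can recursively choose $\lambda$ pairwise disjoint small dense sets.

From now on let $\lambda$ be singular, and put $\kappa=\operatorname{cf}\lambda$.

**Claim.** *For every $U\in\tau^+$, every small set $C$ and every cardinal $\nu<\lambda$, there are a nonempty open $V\subseteq U$ and a small set $B\subseteq V\setminus C$ that $\nu$-resolves $V$.*

*Proof.* Choose a regular cardinal $\mu$ with
$$\kappa+c(X)+|C|+\nu<\mu<\lambda.$$
By Proposition 6.1, there are pairwise disjoint dense sets $D_\xi$, $\xi<\mu$. After discarding at most $|C|$ of them, we may assume that they all miss $C$. By the case hypothesis, choose small sets $B_\xi\subseteq D_\xi$ and nonempty open sets $O_\xi\subseteq U$ with $B_\xi$ dense in $O_\xi$. Since $\mu>\kappa$ is regular, we may pass to $\mu$ many indices and assume that the sizes $|B_\xi|$ are bounded below $\lambda$. Then $\bigcup_\xi B_\xi$ is small.

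Put $W_\alpha=\bigcup_{\alpha\le\xi<\mu}O_\xi$. The closures $\overline{W_\alpha}$ are constant from some $\alpha_0<\mu$ on. Otherwise, sets of the form $W_\alpha\setminus\overline{W_\beta}$ would give a cellular family of size $\mu$. Let $V=W_{\alpha_0}$.

For each $\alpha\ge\alpha_0$, some subfamily of $\{O_\xi:\xi\ge\alpha\}$ of size at most $c(X)$ has union dense in $W_\alpha$, and hence in $V$. Since $\mu>c(X)$ is regular, we can therefore find $\mu$ pairwise disjoint bounded intervals $I\subseteq\mu$ for which $\bigcup_{\xi\in I}O_\xi$ is dense in $V$. The corresponding sets $\bigcup_{\xi\in I}B_\xi$ are pairwise disjoint and dense in $V$. So $B=V\cap\bigcup_\xi B_\xi$ is as required. ∎

It remains to fit these local resolutions together. Fix an increasing sequence of cardinals $(\lambda_i)_{i<\kappa}$, cofinal in $\lambda$, with $\lambda_0\ge\kappa+c(X)$. A *block* is a quadruple $(V,B,i,j)$ such that
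$$V\in\tau^+,\qquad B\subseteq V,\qquad i<j<\kappa,\qquad |B|\le\lambda_j,$$
and $B$ $\lambda_i$-resolves $V$. We call $V$ its *domain*, $B$ its *body* and $[i,j)$ its *interval*.

We choose blocks by recursion. At stage $i<\kappa$ we choose at most $c(X)$ blocks, all with third coordinate $i$. Using the blocks $(V,B,i',j)$ chosen at stages $i'<i$, define
$$C_i=\bigcup\{B:j\le i\},\qquad P_i=X\setminus\overline{\bigcup\{V:j>i\}}.$$
Then $|C_i|\le\kappa\cdot c(X)\cdot\lambda_i=\lambda_i$. By the Claim, we can choose blocks with third coordinate $i$ whose bodies miss $C_i$, and whose domains are pairwise disjoint subsets of $P_i$ with union dense in $P_i$. If $P_i$ is empty, we choose no blocks.

Two distinct chosen blocks with intersecting intervals have disjoint domains. Two chosen blocks with disjoint intervals have disjoint bodies, by the definition of $C_i$. Thus the bodies of all chosen blocks are pairwise disjoint.

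Next we show that, for each $i<\kappa$, every $U\in\tau^+$ meets the domain of a block chosen at some stage $\ge i$. This is clear if $U$ meets $P_i$. Otherwise $U$ meets the domain of a chosen block $(V,B,i',j)$ with $i'<i<j$. Consider any chosen block with interval $[i'',j'')$, where $i''<j<j''$. It is different from $(V,B,i',j)$ and its interval meets $[i',j)$, so its domain misses $V$. Hence $V\subseteq P_j$. It follows that $U\cap V$ meets the domain of a block chosen at stage $j$.

Finally, for each chosen block $(V,B,i,j)$, fix pairwise disjoint sets $B^\xi\subseteq B$, for $\xi<\lambda_i$, each dense in $V$. For $\xi<\lambda$, let $M_\xi$ be the union of the sets $B^\xi$ over all chosen blocks with $\xi<\lambda_i$. The sets $M_\xi$ are pairwise disjoint, and by the preceding paragraph each is dense. So $X$ is $\lambda$-resolvable. This completes Case 2 and the proof of Theorem B. ∎

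## References

1. J. G. Ceder, *On maximally resolvable spaces*, Fund. Math. 55 (1964), 87–93.
2. W. W. Comfort and S. García-Ferreira, *Resolvability: a selective survey and some new results*, Topology Appl. 74 (1996), 149–167.
3. T. Jech, *Set Theory*, third edition, Springer, 2003.
4. I. Juhász, L. Soukup and Z. Szentmiklóssy, *Resolvability of spaces having small spread or extent*, Topology Appl. 154 (2007), 144–154.
5. I. Juhász, L. Soukup and Z. Szentmiklóssy, *Coloring Cantor sets and resolvability of pseudocompact spaces*, Comment. Math. Univ. Carolin. 59 (2018), 523–529.
6. I. Juhász, J. van Mill, L. Soukup and Z. Szentmiklóssy, *Some new results on Δ-spaces*, arXiv:2510.04242.
7. A. E. Lipin, *Resolvability and complete accumulation points*, arXiv:2301.12748.
8. A. E. Lipin, *On resolvability, connectedness and pseudocompactness*, arXiv:2308.01259.
9. V. I. Malykhin, *Borel resolvability of compact spaces and their subspaces*, Math. Notes 64 (1998), 607–615.
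10. J. van Mill, *Every crowded pseudocompact ccc space is resolvable*, Topology Appl. 213 (2016), 127–134.
11. Y. F. Ortiz-Castillo and A. H. Tomita, *Pseudocompactness and resolvability*, Fund. Math. 241 (2018), 127–142.
12. O. Pavlov, *Problems on (ir)resolvability*, in: Open Problems in Topology II, Elsevier, 2007.
13. E. G. Pytkeev, *Resolvability of countably compact regular spaces*, Proc. Steklov Inst. Math. (2002), suppl. 2, S152–S154.
14. M. Rubin and S. Shelah, *Combinatorial problems on trees: partitions, Δ-systems and large free subtrees*, Ann. Pure Appl. Logic 33 (1987), 43–81.
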